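\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Dominance complexes and cycles of length divisible by four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dominance complexes of all induced subgraphs of a graph are homotopy spheres if and only if the graph has no cycle $v_0v_1\cdots v_{4k-1}$ whose chords $v_iv_j$ all satisfy $i\equiv j \pmod 4$, and we compute the dimensions of the spheres. We also determine the largest hereditary classes of graphs on which the dimension is given by the matching number and by the vertex covering number. This extends theorems of Marietti and Testa on forests and of Taylan on chordal graphs.
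\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the dominance complex $\Dom(G)$ of a graph $G$, whose faces are the complements of the dominating sets of $G$. We describe its topology in terms of a family of cycles that we call \emph{rigid}. A cycle is rigid if its length is divisible by four and each of its chords cuts it into two paths of lengths divisible by four.

Our starting point is the work of Marietti and Testa~\cite{MT}. Answering questions of Ehrenborg and Hetyei~\cite{EH}, they obtain two results on a forest $F$:
\begin{enumerate}
\item[-] unless it collapses onto a point, the independence complex of $F$ collapses onto the boundary of a $\gamma$-dimensional cross-polytope, where $\gamma$ is the domination number of $F$;
\item[-] $\Dom(F)$ collapses onto the boundary of an $r$-dimensional cross-polytope, where $r$ is both the matching number $\beta_1(F)$ and the vertex covering number $\alpha_0(F)$ (\cite{MT}, Theorem~8.1).
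\end{enumerate}
Much is now known beyond the first result. Zhang and Wu~\cite{ZW} for homology, and Kim~\cite{Ki} for homotopy, show that the independence complexes of all induced subgraphs of $G$ are contractible or spheres exactly when $G$ has no induced cycle of length divisible by three. Eom, Kim and Kim~\cite{EKK} extend the formula for the dimension to the graphs whose cycles all have length $2$ modulo $3$.

To our knowledge, no such characterization was available for the dominance complex. The closest earlier result is due to Taylan~\cite{T}, who proves that $\Dom(G)\simeq S^{\alpha_0(G)-1}$ for chordal graphs and also treats cycles. Matsushita~\cite{Ma} bounds the connectivity of $\Dom(G)$ in terms of $\alpha_0(G)$ for every graph. Matsushita and Wakatsuki~\cite{MW} give another proof of Taylan's theorem and study narrow grids.

The second result above contains three assertions: the complex is a homotopy sphere, it collapses onto a cross-polytopal sphere determined by $\beta_1$, and its dimension is determined by $\alpha_0$. For each of them we find the largest class of graphs, closed under taking induced subgraphs, on which it holds. In the following list $H$ ranges over the induced subgraphs of $G$.
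\begin{enumerate}
\item[-] Every $\Dom(H)$ is homotopy equivalent to a sphere if and only if $G$ has no rigid cycle (Theorem~\ref{main}). The dimension of the sphere is obtained by counting connected sets of vertices modulo two (Theorem~\ref{dimension}).
\item[-] Every $\Dom(H)$ collapses onto the boundary of a cross-polytope of dimension $\beta_1(H)$ if and only if all cycles of $G$ have length $1$ or $2$ modulo $4$ (Theorem~\ref{matching}).
\item[-] Every $\Dom(H)$ is homotopy equivalent to $S^{\alpha_0(H)-1}$ if and only if all induced cycles of $G$ have length $2$ or $3$ modulo $4$. In this case $\Dom(H)$ becomes collapsible after the removal of one maximal face (Theorem~\ref{cover}).
\end{enumerate}

For forests and chordal graphs one can argue by repeatedly deleting a vertex whose closed neighborhood contains that of another vertex. The graphs considered here need not have such a vertex. To prove Theorem~\ref{main} we take instead the join of two copies of a complex dual to $\Dom(G)$, and we show that an automorphism exchanging the two copies is homotopic to the identity. This forces the homology to have rank at most one. The method gives homotopy equivalences only; the collapses in Theorems~\ref{matching} and~\ref{cover} come from separate combinatorial arguments.

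Here is the plan of the paper.

Section~\ref{notation} collects definitions and known results.
In Section~\ref{rigid} we introduce rigid cycles and construct the homotopy just mentioned.
In Section~\ref{spheres} we prove the main theorem.
In Section~\ref{dimensions} we compute the dimension of the sphere and show that it lies between $\beta_1-1$ and $\alpha_0-1$.
Sections~\ref{secmatching} and~\ref{seccover} deal with these two extreme values.

\section{Notation and background} \label{notation}

Graphs are finite and simple. Throughout, $G=(V,E)$ is a graph with $n$ vertices. For $S\subset V$, we write $N(S)$ for the set of vertices having a neighbor in $S$, we put $N[S]:=S\cup N(S)$, and we write $G\setminus S$ for the subgraph induced on $V\setminus S$. Braces are omitted for single vertices. The set $S$ is \emph{dominating} if $N[S]=V$. As in~\cite{MT}, we denote by
\begin{itemize}
\item $\alpha_0(G)$ the smallest size of a vertex cover of $G$, so that $n-\alpha_0(G)$ is the largest size of an independent set;
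\item $\beta_1(G)$ the largest size of a matching of $G$.
\end{itemize}
A \emph{chord} of a cycle is an edge of $G$ joining two non-consecutive vertices of the cycle. A cycle without chords is \emph{induced}. The graph consisting of a cycle of length $m$ is denoted by $C_m$. For graph theory see~\cite{D}, and for algebraic topology see~\cite{H}.

The reduced Euler characteristic of a simplicial complex $\Delta$ is $\tilde e(\Delta):=\sum_{\sigma\in\Delta}(-1)^{|\sigma|-1}$. The complex $\{\emptyset\}$ is the sphere $S^{-1}$; it differs from the \emph{void} complex, which has no faces. The boundary of the cross-polytope of dimension $r\geq 0$ is the join of $r$ copies of $S^0$. A non-void complex is a \emph{cone with apex $a$} if adding $a$ to a face always gives a face.

\begin{definition}
The \emph{dominance complex} of $G$ is
$$ \Dom(G):=\{\sigma\subset V \mid V\setminus\sigma \text{ is dominating}\}. $$
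We let $B(G)$ be the complex on $V\times\{+,-\}$ whose faces are the sets containing no pair $(u,+),(v,-)$ with $v\in N[u]$.
\end{definition}

Thus $\sigma\in\Dom(G)$ if and only if $\sigma$ contains no closed neighborhood $N[v]$. Reversing signs is a free involution of $B(G)$. Using a result of Nagel and Reiner, Matsushita shows that $B(G)$ is homotopy equivalent to the suspension of the Alexander dual of $\Dom(G)$ (\cite{Ma}, Corollary~4; see also~\cite{MW}, Section~5). By Alexander duality this gives the following.

\begin{theorem}[Matsushita] \label{duality}
For all $i$ we have $\tilde H_i\bigl(B(G);\Z\bigr)\cong \tilde H^{n-i-2}\bigl(\Dom(G);\Z\bigr)$. In particular $\tilde e(B(G))=\pm\tilde e(\Dom(G))$.
\end{theorem}

For $S\subset V$, let $c(S)$ be the number of connected components of the subgraph induced on $S$. A face of $B(G)$ projecting onto $S$ is a choice of one sign for each component. Hence
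\begin{equation} \label{euler}
-\tilde e\bigl(B(G)\bigr)=\sum_{S\subset V}(-1)^{|S|}\,2^{c(S)} .
\end{equation}
This number is odd, in agreement with the fact that every graph has an odd number of dominating sets~\cite{BCS}.

We shall use the Carrier Lemma (\cite{Bj}, Lemma~10.1) and a homological form of the Borsuk--Ulam theorem~\cite{W}.

\begin{theorem}[Carrier Lemma] \label{carrier}
Suppose that a contractible subcomplex $\Phi(\sigma)$ of $\Delta$ is assigned to each non-empty face $\sigma$ of $\Delta$, and that $\Phi(\sigma)\subset\Phi(\sigma')$ whenever $\sigma\subset\sigma'$. Then any two continuous maps $\Delta\to\Delta$ sending each simplex $\sigma$ into $\Phi(\sigma)$ are homotopic.
\end{theorem}

\begin{theorem}[Walker] \label{walker}
If a simplicial complex $\Delta$ with a free involution has an equivariant map to $S^m$ with the antipodal involution, then $\tilde H_i(\Delta;\Z/2)\neq 0$ for some $i\leq m$.
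\end{theorem}

If $\sigma$ is the only face properly containing a face $\tau$, then deleting $\tau$ and $\sigma$ is an \emph{elementary collapse}. We allow $\tau=\emptyset$, and we call a complex \emph{collapsible} if it collapses onto the void complex. A collapsible complex is therefore void, or collapses onto a point. A cone with apex $a$ is collapsible, and it collapses onto every subcomplex that is a cone with apex $a$: delete the pairs $\tau,\tau\cup\{a\}$ in order of decreasing size. The next lemma is a standard way of assembling collapses (cf.~\cite{Ko}, Chapter~11).

\begin{lemma} \label{patch}
Let $\Sigma\subset\Delta$ be simplicial complexes. Suppose that a subset $\varphi(\sigma)\subset\sigma$ is assigned to each $\sigma\in\Delta$, and that $\varphi(\sigma)\subset\varphi(\sigma')$ whenever $\sigma\subset\sigma'$. For each value $U$ of $\varphi$ put
$$ \Delta_U:=\{\sigma\setminus U \mid \sigma\in\Delta,\ \varphi(\sigma)=U\},\qquad
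\Sigma_U:=\{\sigma\setminus U \mid \sigma\in\Sigma,\ \varphi(\sigma)=U\}. $$
If, for every $U$, these are simplicial complexes and $\Delta_U$ collapses onto $\Sigma_U$, then $\Delta$ collapses onto $\Sigma$.
\end{lemma}

\begin{proof}
Treat the values $U$ in order of decreasing size. For each of them perform the collapses from $\Delta_U$ to $\Sigma_U$, with $U$ added to all the faces involved. If $\sigma\notin\Sigma$ and $\varphi(\sigma)=U$, then a face $\sigma'\supset\sigma$ with $\varphi(\sigma')\neq U$ lies outside $\Sigma$ and satisfies $|\varphi(\sigma')|>|U|$, so it was deleted earlier. Hence every step is an elementary collapse of the current complex.
\end{proof}

\section{Rigid cycles and rotation} \label{rigid}

In this section we study an automorphism of order four of the join $B(G)*B(G)$. We show that it is homotopic to the identity unless $G$ has a cycle of the following kind.

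\begin{definition}
A cycle $v_0v_1\cdots v_{m-1}$ of $G$ is \emph{rigid} if $m$ is divisible by four and every chord $v_iv_j$ satisfies $i\equiv j\pmod 4$.
\end{definition}

A cycle of an induced subgraph $H$ of $G$ is rigid in $H$ if and only if it is rigid in $G$.

\begin{example}
Every induced cycle of length divisible by four is rigid. Two pentagons glued along an edge form a graph with no induced cycle of even length, but its cycle of length eight is rigid.
\end{example}

Assume that $V\neq\emptyset$. We say that two elements of $V\times\Z/4$ \emph{conflict} if they have the form $(u,i)$ and $(v,i+2)$ with $v\in N[u]$. Let $J$ be the complex whose faces are the subsets of $V\times\Z/4$ containing no two conflicting elements. Then
$$ J=B_0*B_1, $$
where $B_0$ and $B_1$ are the copies of $B(G)$ induced on $V\times\{0,2\}$ and $V\times\{1,3\}$. The \emph{rotation}
$$ \rho(v,i):=(v,i+1) $$
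is an automorphism of $J$ that exchanges $B_0$ and $B_1$.

We also draw an arrow $(u,i)\to(v,i+1)$ whenever $v\in N[u]$. Let $J'$ be the subcomplex of $J$ formed by the faces that contain no directed cycle of arrows. It is invariant under $\rho$.

\begin{lemma} \label{frozen}
If $v_0\cdots v_{m-1}$ is a rigid cycle, then $\{(v_j,j)\mid 0\leq j<m\}$ is a face of $J$ that is not in $J'$. Conversely, every face of $J$ that is not in $J'$ contains a face of this form.
\end{lemma}

\begin{proof}
The indices of two adjacent vertices of a rigid cycle never differ by $2$ modulo $4$. So the given set is a face of $J$, and its elements form a directed cycle.

Conversely, let $\sigma\in J\setminus J'$ and choose a shortest directed cycle in $\sigma$. Its length $m$ is divisible by four, and we may write its elements as $(v_j,j)$, with indices modulo $m$.

Suppose that $v_s=v_t$ with $s\neq t$. The elements $(v_s,s)$ and $(v_t,t)$ are distinct and do not conflict, so we may assume that $t\equiv s+1\pmod 4$. Then $(v_{t+1},t+1)$ conflicts with $(v_s,s)$, which is impossible. Hence the vertices $v_j$ are distinct and form a cycle of $G$.

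Let $v_sv_t$ be a chord of this cycle. Since $\sigma$ is a face, $t\not\equiv s+2\pmod 4$. If $t\equiv s\pm1\pmod 4$, then there is an arrow between $(v_s,s)$ and $(v_t,t)$, and it yields a shorter directed cycle. Therefore $s\equiv t\pmod 4$.
\end{proof}

The next statement is the key step of the paper.

\begin{theorem} \label{rotation}
The map $\rho\colon J'\to J'$ is homotopic to the identity.
\end{theorem}

\begin{proof}
For a non-empty face $\sigma\in J'$, let $\Phi(\sigma)$ consist of the faces of $J$ contained in $\sigma\cup\rho(\sigma)$. This complex grows with $\sigma$ and contains both $\sigma$ and $\rho(\sigma)$. By Theorem~\ref{carrier} it suffices to show that it is a contractible subcomplex of $J'$.

Consider an arrow $(u,i-1)\to(v,i)$ with $(v,i)\in\sigma$. Since $(u,i-2)$ conflicts with $(v,i)$, it is not in $\sigma$, and so $(u,i-1)\notin\rho(\sigma)$. Hence a directed cycle in $\sigma\cup\rho(\sigma)$ that meets $\sigma$ is contained in $\sigma$. One that does not meet $\sigma$ is contained in $\rho(\sigma)$. Both cases are excluded, and thus $\Phi(\sigma)\subset J'$.

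Since $\sigma$ contains no directed cycle, some $(u,i)\in\sigma$ has no arrow to an element of $\sigma$. The elements conflicting with $(u,i)$ are the $(v,i+2)$ with $v\in N[u]$. None of them is in $\sigma$, because $\sigma$ is a face. None of them is in $\rho(\sigma)$, because $(v,i+1)\notin\sigma$. Therefore $\Phi(\sigma)$ is a cone with apex $(u,i)$.
\end{proof}

We draw two consequences, in opposite directions.

\begin{prop} \label{homology}
If $G$ has no rigid cycle, then $\Dom(G)$ has the integral homology of a sphere.
\end{prop}

\begin{proof}
We may assume that $V\neq\emptyset$. By Lemma~\ref{frozen} we have $J=J'$, so $\rho$ acts trivially on the homology of $J$. Take coefficients in a field. Up to a shift in degree,
$$ \tilde H_*(J)=\tilde H_*(B_0)\otimes\tilde H_*(B_1), $$
and for homogeneous classes $x\in\tilde H_*(B_0)$ and $y\in\tilde H_*(B_1)$ we obtain
$$ x\otimes y=\rho_*(x\otimes y)=\pm\,\rho_*(y)\otimes\rho_*(x). $$
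There is a non-zero $y$, since $\tilde e(B(G))$ is odd by~(\ref{euler}). Fixing it, we see that every $x$ is a multiple of $\rho_*(y)$. Thus $\tilde H_*(B(G))$ has total dimension one over every field. By the universal coefficient theorem $B(G)$ has the integral homology of a sphere. By Theorem~\ref{duality}, so does $\Dom(G)$.
\end{proof}

\begin{prop} \label{minimal}
Suppose that $G$ has a rigid cycle and that no proper induced subgraph of $G$ has one. Then $|\tilde e(\Dom(G))|\geq 3$.
\end{prop}

\begin{proof}
Every rigid cycle passes through all the vertices, so $n$ is divisible by four. By Lemma~\ref{frozen}, a face $\sigma\in J\setminus J'$ contains $\{(v_j,j)\mid 0\leq j<n\}$ for some rigid cycle $v_0\cdots v_{n-1}$. It contains nothing else, because $(v_j,j+1)$, $(v_j,j+2)$ and $(v_j,j+3)$ conflict with $(v_{j-1},j-1)$, $(v_j,j)$ and $(v_{j+1},j+1)$ respectively. So $J\setminus J'$ consists of $f\geq1$ faces, each with $n$ elements.

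No non-empty face of $J$ is invariant under $\rho$, since $(v,i)$ and $(v,i+2)$ conflict. Hence $\rho$ has no fixed point on $J'$, and its Lefschetz number is zero. By Theorem~\ref{rotation} this number is the unreduced Euler characteristic of $J'$. Therefore $\tilde e(J')=-1$ and
$$ \tilde e\bigl(B(G)\bigr)^2=-\tilde e(J)=-\tilde e(J')+f=1+f>1 . $$
As $\tilde e(B(G))$ is odd, the claim follows from Theorem~\ref{duality}.
\end{proof}

\begin{remark}
The argument was suggested by graph recoloring, where a cycle along which the colors increase cyclically prevents its vertices from being recolored one at a time; see~\cite{CHJ}.
\end{remark}

\section{The dominance complex} \label{spheres}

In this section we pass from homology to homotopy and obtain the main theorem. The first lemma is the reduction used for forests in~\cite{MT}. Criteria for simple connectivity related to the second one appear in~\cite{MW}, Section~5.4.

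\begin{lemma} \label{suspension}
If $v$ is isolated, then $\Dom(G)=\Dom(G\setminus v)$. If $a\neq b$ and $N[b]\subset N[a]$, then $\Dom(G)$ is homotopy equivalent to the suspension of $\Dom(G\setminus a)$.
\end{lemma}

\begin{proof}
The first claim holds because an isolated vertex belongs to every dominating set. For the second, note that a set meeting $N[b]$ also meets $N[a]$. So the dominating sets of $G$ avoiding $a$ are the dominating sets of $G\setminus a$, and the link of $a$ in $\Dom(G)$ is $\Dom(G\setminus a)$. A dominating set containing $a$ remains dominating when $b$ is removed, so the faces avoiding $a$ form a cone with apex $b$. Thus $\Dom(G)$ is the union of this cone and of the closed star of $a$, two contractible complexes meeting in $\Dom(G\setminus a)$.
\end{proof}

\begin{lemma} \label{simply}
Suppose that $V\neq\emptyset$, that $G$ has no isolated vertex and no induced cycle of length four, and that $N[b]\not\subset N[a]$ for all $a\neq b$. Then either $G=C_5$ or $\Dom(G)$ is simply connected.
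\end{lemma}

\begin{proof}
By assumption no closed neighborhood is a clique. Hence all degrees are at least two, and $G$ is not chordal, since a non-empty chordal graph has a simplicial vertex. So $G$ has an induced cycle of length at least five. If $n\leq5$, then $G=C_5$.

Let $n\geq6$. Every pair of vertices is a face of $\Dom(G)$, so it suffices to show that the boundary of every triple is null-homotopic. A triple that is not a face has the form $N[v]=\{a,v,b\}$, where $a$ and $b$ are not adjacent. There are at least three vertices outside $N[v]$, so one of them, say $w$, satisfies
$$ \{a,v,w\}\neq N[a] \quad\text{and}\quad \{b,v,w\}\neq N[b]. $$
Since $v$ and $w$ are not adjacent, these two triples also differ from $N[v]$ and $N[w]$, and so they are faces. The triple $\{a,b,w\}$ differs from $N[a]$ and $N[b]$. It also differs from $N[w]$, for otherwise $a,v,b,w$ would form an induced cycle. So it is a face too, and these three faces form a disc with the required boundary.
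\end{proof}

\begin{theorem} \label{main}
For a graph $G$ the following conditions are equivalent:
\begin{enumerate}
\item $G$ has no rigid cycle;
\item for every induced subgraph $H$ of $G$, the complex $\Dom(H)$ is homotopy equivalent to a sphere;
\item for every induced subgraph $H$ of $G$, the numbers of dominating sets of $H$ of even and of odd size differ by one.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) Condition (1) passes to induced subgraphs, so we only consider $H=G$, and we use induction on $n$. If $n=0$, then $\Dom(G)=S^{-1}$. If Lemma~\ref{suspension} applies, then the claim follows from the inductive hypothesis. Otherwise Lemma~\ref{simply} applies, because an induced cycle of length four is rigid. The complex $\Dom(C_5)$ is the M\"obius strip with triangles $\{v_j,v_{j+1},v_{j+3}\}$, and so it is homotopy equivalent to $S^1$. In the remaining case $\Dom(G)$ is simply connected, and it has the homology of a sphere by Proposition~\ref{homology}. The theorems of Hurewicz and Whitehead show that it is homotopy equivalent to a sphere.

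\noindent
(2)$\Rightarrow$(3) The difference in question is $\pm\tilde e(\Dom(H))$.

\noindent
(3)$\Rightarrow$(1) If $G$ has a rigid cycle, apply Proposition~\ref{minimal} to a smallest induced subgraph having one.
\end{proof}

\begin{cor}
The dominance complexes of all subgraphs of $G$, induced or not, are homotopy equivalent to spheres if and only if $G$ has no cycle of length divisible by four.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem~\ref{main}. Necessity follows from Proposition~\ref{minimal} applied to $C_{4k}$.
\end{proof}

\begin{cor}
If $G$ is bipartite or claw-free and has no induced cycle of length divisible by four, then $\Dom(G)$ is homotopy equivalent to a sphere.
\end{cor}

\begin{proof}
A chord $v_sv_t$ of a rigid cycle lies on an odd cycle. It also gives an induced claw with center $v_s$ and leaves $v_{s-1},v_{s+1},v_t$. So in both cases a rigid cycle would be induced.
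\end{proof}

\section{Connected sets and dimensions} \label{dimensions}

In this section $G$ has no rigid cycle, and we compute the integer $\delta(G)\geq0$ defined by
$$ \Dom(G)\simeq S^{\delta(G)-1}. $$
By Theorem~\ref{duality}, $B(G)$ has the homology of a sphere of dimension $n-\delta(G)-1$. We call a set $S\subset V$ \emph{connected} if $c(S)=1$.

\begin{theorem} \label{dimension}
Let $G$ have no rigid cycle and let $v_1,\ldots,v_n$ be any ordering of its vertices. Let $\kappa_j$ be the number of connected subsets of $\{v_1,\ldots,v_j\}$ that contain $v_j$. Then
$$ \delta(G)=\bigl|\{j \mid \kappa_j \text{ is even}\}\bigr| . $$
Moreover $\beta_1(G)\leq\delta(G)\leq\alpha_0(G)$.
\end{theorem}

\begin{proof}
We may assume that $n\geq1$. We first show that, for every vertex $v$,
\begin{equation} \label{step}
\delta(G)-\delta(G\setminus v)\in\{0,1\}.
\end{equation}
The complexes $B(G)$ and $B(G\setminus v)$ have the homology of spheres of dimensions $p:=n-\delta(G)-1$ and $q:=n-\delta(G\setminus v)-2$. The chain complex of the pair $\bigl(B(G),B(G\setminus v)\bigr)$ is the direct sum of two isomorphic complexes, spanned by the faces containing $(v,+)$ and by those containing $(v,-)$. So all Betti numbers of the pair are even. If $p\notin\{q,q+1\}$, then the long exact sequence shows that the $p$-th Betti number of the pair is one. Hence $p\in\{q,q+1\}$, which is~(\ref{step}).

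The graph $G$ has $\kappa:=\kappa_1+\cdots+\kappa_n$ connected sets, and~(\ref{euler}) gives
$$ (-1)^{n-\delta(G)}=-\tilde e\bigl(B(G)\bigr)\equiv 1+2\kappa \pmod 4 . $$
Thus $\delta(G)\equiv n+\kappa\pmod 2$. Subtracting the same congruence for $G\setminus v_n$, we get
$$ \delta(G)-\delta(G\setminus v_n)\equiv 1+\kappa_n\pmod 2 . $$
By~(\ref{step}) this difference is $1$ if $\kappa_n$ is even and $0$ otherwise. The formula follows by induction on $n$.

Deleting a vertex cover leaves a graph without edges, for which $\delta=0$. So~(\ref{step}) implies that $\delta(G)\leq\alpha_0(G)$. Finally, partition $V$ into $n-\beta_1(G)$ blocks, namely the edges of a maximum matching and the remaining single vertices. Let $[v]$ be the block of $v$. The assignment $(v,\pm)\mapsto([v],\pm)$ is an equivariant simplicial map from $B(G)$ to the boundary of a cross-polytope of dimension $n-\beta_1(G)$. Theorem~\ref{walker} gives $n-\delta(G)\leq n-\beta_1(G)$.
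\end{proof}

\begin{example} \label{cycles}
Let $m$ not be divisible by four, and list the vertices of $C_m$ in cyclic order. Then $\kappa_j=j$ for $j<m$, and $\kappa_m=\binom m2+1$. In agreement with~\cite{T}, we find the following values.
$$ \begin{array}{c|ccc}
 & \beta_1 & \delta & \alpha_0 \\ \hline
C_{4k+1} & 2k & 2k & 2k+1 \\
C_{4k+2} & 2k+1 & 2k+1 & 2k+1 \\
C_{4k+3} & 2k+1 & 2k+2 & 2k+2
\end{array} $$
\end{example}

\section{The matching number} \label{secmatching}

In this section we determine the graphs whose dominance complexes collapse, hereditarily, onto boundaries of cross-polytopes.

Fix a maximum matching $M$ of $G$. As above, a \emph{block} is an edge of $M$ or a single vertex not covered by $M$.

\begin{lemma} \label{pure}
Suppose that every cycle of $G$ has length $1$ or $2$ modulo $4$. Let $U\neq\emptyset$ and $Z$ be disjoint unions of blocks such that every vertex of $U$ has a neighbor in $Z$. Then some vertex of $Z$ is covered by $M$ and has no neighbor in $U$.
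\end{lemma}

\begin{proof}
Call an edge \emph{crossing} if it joins $U$ to $Z$. No edge of $M$ is crossing, and every cycle in $U\cup Z$ has an even number of crossing edges. If the statement fails, then every vertex of $U\cup Z$ covered by $M$ lies on a crossing edge.

Consider the paths that begin and end with a crossing edge and whose edges are alternately crossing and in $M$. There is at least one; let $x_0x_1\cdots x_{2r+1}$ be a longest one. Since $M$ is maximum, one of its ends is covered by $M$, say $x_{2r+1}y\in M$.

If $y$ lies on the path, then $y=x_0$. We obtain a cycle of length $2r+2$ with $r+1$ crossing edges, and its length is divisible by four.

If $y$ does not lie on the path, choose a crossing edge at $y$. By maximality its other end is some $x_j$, with $j\leq 2r$. The cycle $x_j\cdots x_{2r+1}y$ has an even number $s$ of crossing edges. It has $s$ further edges if $j$ is odd and $s-1$ if $j$ is even. So its length is $0$ or $3$ modulo $4$.

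Both cases contradict the hypothesis.
\end{proof}

\begin{theorem} \label{matching}
For a graph $G$ the following conditions are equivalent:
\begin{enumerate}
\item every cycle of $G$ has length $1$ or $2$ modulo $4$;
\item for every induced subgraph $H$, the complex $\Dom(H)$ collapses onto the boundary of a cross-polytope of dimension $\beta_1(H)$;
\item for every induced subgraph $H$, the complex $\Dom(H)$ collapses onto the boundary of some cross-polytope;
\item for every induced subgraph $H$, we have $\Dom(H)\simeq S^{\beta_1(H)-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) It suffices to consider $H=G$. Let $\Sigma$ be the complex of the subsets of $V$ that contain no block. It is the boundary of a cross-polytope of dimension $|M|$, and it is contained in $\Delta:=\Dom(G)$. We apply Lemma~\ref{patch}, letting $\varphi(\sigma)$ be the union of the blocks contained in $\sigma$. For $U=\emptyset$ we have $\Delta_U=\Sigma_U=\Sigma$. For $U\neq\emptyset$ the complex $\Sigma_U$ is void, and we must show that $\Delta_U$ is a collapsible complex.

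For a union of blocks $Z$ disjoint from $U$, define the simplicial complex
$$ \Gamma(Z):=\{\tau\subset Z \mid \tau \text{ contains no block and } U\subset N(Z\setminus\tau)\}. $$
If $\tau\subset V\setminus U$ contains no block, then each vertex of $\tau$ is matched by $M$ to a vertex outside $U\cup\tau$. Hence $\Delta_U=\Gamma(V\setminus U)$.

We prove by induction on $|Z|$ that $\Gamma(Z)$ is collapsible. We may assume that it is not void, so that $U\subset N(Z)$. By Lemma~\ref{pure} there is an edge $\{a,b\}\in M$, contained in $Z$, such that $b$ has no neighbor in $U$. The faces of $\Gamma(Z)$ containing $a$ are then the sets $\tau\cup\{a\}$ with $\tau\in\Gamma(Z\setminus\{a,b\})$. By the inductive hypothesis they can all be deleted by elementary collapses. The remaining faces form a cone with apex $b$, which is collapsible.

Condition (2) clearly implies (3) and (4).

Assume now (3) or (4). By Theorem~\ref{main}, $G$ has no rigid cycle. Suppose that (1) fails, and choose a shortest cycle whose length $m$ is $0$ or $3$ modulo $4$. A chord of it produces two shorter cycles. Their lengths $m_1,m_2$ are $1$ or $2$ modulo $4$ and satisfy $m_1+m_2=m+2$.

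If $m\equiv0\pmod 4$, then $m_1\equiv m_2\equiv1\pmod 4$ for every chord. So the cycle is rigid, a contradiction. If $m=4k+3$, then no such $m_1,m_2$ exist, and the cycle is induced. By Example~\ref{cycles} we have $\delta(C_m)=2k+2>\beta_1(C_m)$, contrary to (4). This also contradicts (3), since a cross-polytope of dimension $2k+2$ has more than $m$ vertices.
\end{proof}

\section{The vertex covering number} \label{seccover}

In this section we determine the graphs for which the upper bound of Theorem~\ref{dimension} is attained hereditarily. They include all chordal graphs.

Fix a minimum vertex cover $W$ of $G$, so that $I:=V\setminus W$ is a maximum independent set. For $P\subset W$ put $N_I(P):=N(P)\cap I$. Since $I$ is a minimal dominating set, $W$ is a maximal face of $\Dom(G)$.

\begin{lemma} \label{balanced}
Suppose that every induced cycle of $G$ has length $2$ or $3$ modulo $4$. Let $P\neq\emptyset$ and $Q$ be disjoint subsets of $W$ with no edge between them. Then $N_I(P)\neq N_I(Q)$.
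\end{lemma}

\begin{proof}
Call a cycle with vertices in $P\cup Q\cup I$ \emph{alternating} if
\begin{itemize}
\item each of its vertices in $I$ lies between a vertex of $P$ and a vertex of $Q$, and
\item at most one of its edges has both ends in $W$.
\end{itemize}
Such a cycle passes from $P$ to $Q$, or back, exactly at its vertices in $I$. So it has an even number $2s$ of these, and its length is $4s$ or $4s+1$.

We claim that there is no alternating cycle. Otherwise take a shortest one; by hypothesis it has a chord. If both ends of the chord are in $W$, then one of the two paths into which they divide the cycle has no edge inside $W$. Together with the chord, this path is a shorter alternating cycle. If the chord joins $x\in I$ to a vertex $w$, say $w\in P$, take the path of the cycle from $x$ to $w$ whose second vertex is in $Q$. Together with the chord, it is again a shorter alternating cycle. This proves the claim.

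Suppose now that $N_I(P)=N_I(Q)$. Consider the trees $T$, subgraphs of $G$ with vertices in $P\cup Q\cup I$, such that every edge of $T$ has an end in $I$, and every vertex of $T$ in $I$ has exactly two neighbors in $T$, one in $P$ and one in $Q$. A single vertex of $P$ is such a tree. Choose a largest one, and let $S$ and $X$ be its sets of vertices in $W$ and in $I$. Counting the edges of $T$ gives $|S|=|X|+1$.

The set $S$ is independent, since an edge inside $S$ would close an alternating cycle. Moreover $N_I(S)\subset X$. Indeed, let $x\in I\setminus X$ be adjacent to $w\in S$, say with $w\in P$; the case $w\in Q$ is symmetric. Then $x$ has a neighbor $w'\in Q$. Adding the path $w\,x\,w'$ to $T$ gives an alternating cycle if $w'\in S$ and a larger tree if $w'\notin S$, and both are impossible.

It follows that $(I\setminus X)\cup S$ is an independent set larger than $I$, a contradiction.
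\end{proof}

For $P\subset W$ define the simplicial complex
$$ \Lambda_P:=\{\tau\subset I \mid (W\setminus P)\cup\tau\in\Dom(G)\}. $$
Note that $\Lambda_\emptyset=\{\emptyset\}$.

\begin{lemma} \label{cone}
If every induced cycle of $G$ has length $2$ or $3$ modulo $4$ and $P\neq\emptyset$, then $\Lambda_P$ is a cone.
\end{lemma}

\begin{proof}
A set $\tau\subset I$ is in $\Lambda_P$ if and only if $P\cup(I\setminus\tau)$ is dominating, that is, if and only if
\begin{equation} \label{conditions}
\tau\subset N_I(P) \quad\text{and}\quad N_I(w)\not\subset\tau \ \text{ for all } w\in W\setminus N[P].
\end{equation}
Let $Q:=\{w\in W\setminus N[P] \mid N_I(w)\subset N_I(P)\}$. In~(\ref{conditions}) the requirement on a vertex $w\notin Q$ follows from $\tau\subset N_I(P)$. We have $N_I(Q)\subset N_I(P)$, so by Lemma~\ref{balanced} there is a vertex $a\in N_I(P)\setminus N_I(Q)$. Adding $a$ to $\tau$ preserves~(\ref{conditions}). As $\emptyset\in\Lambda_P$, this complex is a cone with apex $a$.
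\end{proof}

\begin{theorem} \label{cover}
For a graph $G$ the following conditions are equivalent:
\begin{enumerate}
\item every induced cycle of $G$ has length $2$ or $3$ modulo $4$;
\item for every induced subgraph $H$ and every minimum vertex cover $W$ of $H$, the complex $\Dom(H)\setminus\{W\}$ is collapsible;
\item for every induced subgraph $H$, we have $\Dom(H)\simeq S^{\alpha_0(H)-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) It suffices to consider $H=G$. Apply Lemma~\ref{patch} with $\Delta=\Dom(G)\setminus\{W\}$, with $\Sigma$ void and with $\varphi(\sigma)=\sigma\cap W$. The complexes $\Delta_U$ are the $\Lambda_P$ with $P\neq\emptyset$, and these are collapsible by Lemma~\ref{cone}.

\noindent
(2)$\Rightarrow$(3) If $W=\emptyset$, then $\Dom(H)=S^{-1}$. Otherwise $\Dom(H)$ is obtained by attaching one cell of dimension $|W|-1$ to a contractible complex.

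\noindent
(3)$\Rightarrow$(1) Induced cycles of length $4k$ are excluded by Theorem~\ref{main}, and those of length $4k+1$ by Example~\ref{cycles}.
\end{proof}

For perfect graphs we again obtain a collapse onto the boundary of a polytope.

\begin{cor} \label{perfect}
Let $G$ be a perfect graph with no induced cycle of length divisible by four. Then $\Dom(G)$ collapses onto a join of boundaries of simplices, which is the boundary of a simplicial polytope of dimension $\alpha_0(G)$.
\end{cor}

\begin{proof}
The induced odd cycles of a perfect graph are triangles, so Lemma~\ref{cone} applies. The complement of $G$ is perfect, so $V$ can be partitioned into cliques $K_x$, for $x\in I$, with $x\in K_x$. The sets containing none of these cliques form a subcomplex $\Sigma$ of $\Delta:=\Dom(G)$. It is the join of the boundaries of the simplices $K_x$. Hence it is the boundary of their free sum, a polytope of dimension $\sum_x(|K_x|-1)=\alpha_0(G)$.

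Apply Lemma~\ref{patch} with $\varphi(\sigma)=\sigma\cap W$. For $U=W\setminus P$ we have $\Delta_U=\Lambda_P$, while $\Sigma_U$ is the full simplex on $F:=\{x\in I\mid K_x\cap P\neq\emptyset\}$. The two complexes agree if $P=\emptyset$. Otherwise $F\neq\emptyset$ and $\Lambda_P$ is a cone, say with apex $a$. It collapses onto the simplex on $F\cup\{a\}$, and this simplex collapses onto its face $F$.
\end{proof}

\begin{remark}
We do not know whether $\Dom(G)$ collapses onto a triangulated sphere for every graph without rigid cycles. Theorem~\ref{matching} and Corollary~\ref{perfect} establish this for two subclasses.
\end{remark}

\end{document}
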